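# Coding for Polymer-Based Data Storage with Many Mass Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polymer-based storage systems read a binary string of length $n$ through the multiset of compositions of its substrings. We determine, up to a constant factor, the redundancy needed to correct $t$ arbitrary composition errors, for every $t$ between $n\log\log n$ and $n^2$. The order is $(t/n)\log n$ up to $t=n\log^3 n$, then $(t/n)^{4/3}$ up to $t=n^{11/8}$, and $t^{4/5}n^{-3/5}$ from there on. In particular, rate one is attainable exactly when $t=o(n^2)$, and the best rate for a $\delta$ fraction of erroneous compositions is $1-\Theta(\delta^{4/5})$. The earlier bound $O(t+\log n)$ says nothing in this range. We also give explicit codes of asymptotic rate one for every $t=o(n^2)$, with encoding and decoding time polynomial in $n$ alone.

## I. Introduction

Synthetic polymers store bits as monomers of two different masses, and are read by measuring the masses of their fragments [1]. Acharya, Das, Milenkovic, Orlitsky and Pan [2] modeled this readout by two assumptions, which we keep.

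*Assumption 1.* The mass of a fragment reveals its composition, that is, its numbers of $0$s and $1$s.

*Assumption 2.* Each substring contributes exactly one fragment to the readout.

Pattabiraman, Gabrys and Milenkovic [3] introduced codes for this model. Without errors, their redundancy is $\frac12\log n+O(1)$. For $t$ unrestricted errors, which they call symmetric, they obtain redundancy $O(t^2\log n)$ with decoding time $O(n^3)$, and redundancy $O(t+\log n)$ with decoding time $O(n^{3+3t})$. Their open problems include lower bounds on the redundancy, and algorithms efficient in both $t$ and $n$.

Later work enlarged the error-free codebooks [4], [5] and treated insertions and deletions of compositions [6]. For the related readout consisting of prefixes and suffixes only, Chen [7] gave efficient codes of constant rate correcting $\Theta(n)$ errors. The full readout, however, has $\binom{n+1}2$ elements, so a fixed error rate means $t=\Theta(n^2)$. This leads to two questions.

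**Q1.** *How much redundancy is necessary and sufficient when the number of errors exceeds the string length?*

**Q2.** *Can that many errors be corrected in polynomial time, at a rate close to one?*

We answer Q1 up to a constant factor for $t\ge n\log\log n$, and up to a factor $O(\log\log n)$ for all $t\ge n$. We answer Q2 in the affirmative.

One adjacent transposition changes up to $n$ compositions, which suggests that $t$ composition errors behave like $t/n$ bit errors. This is true only while $t/n$ is small. The effects of nearby transpositions partly cancel in the multiset, so that a burst of $m$ transpositions typically changes only about $nm^{3/4}$ of its elements. This explains the exponent $4/3$. A code can reduce the cancellation by varying the density of $1$s along the string. Balancing that gain against its cost gives the exponent $4/5$.

Several ingredients come from earlier work. The bias near the start of our strings adapts the construction of prefix normal words by Balister and Gerke [8]. Our fixed prefix acts like the reference signal in holographic phase retrieval. Lemma 2 adapts the pruning argument of Kopparty, Ron-Zewi, Saraf and Wootters [9]. The lower bound uses the Gaussian translation argument behind the dual Sudakov inequality [10].

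Section II states the results. Section III proves the lower bound, Section IV the upper bound, and Section V describes the explicit codes. Section VI lists open problems.

## II. Problem Statement

For $\mathbf s\in\{0,1\}^n$ and $0\le j\le n$, put
$$W_j=s_1+\dots+s_j,\qquad H_j=2W_j-j,\qquad p_j=(j,W_j).$$
The substring $s_{i+1}\dots s_j$ has *endpoints* $i$ and $j$. We identify its composition with $p_j-p_i$, the pair (length, weight). Let $f_{\mathbf s}(z)$ be the number of nonempty substrings with composition $z$.

A **composition error** replaces one element of the multiset by another composition of the same length. Call $\mathbf s$ and $\mathbf v$ **confusable** if $\|f_{\mathbf s}-f_{\mathbf v}\|_1\le 4t$. This holds exactly when $2t$ errors can turn one multiset into the other. Hence a code corrects $t$ errors if and only if no two distinct codestrings are confusable.

Let $\rho(n,t)$ be the least redundancy $n-\log|\mathcal C|$ of such a code, where $\log$ is binary. Write
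$$\tau=t/n,\qquad \lambda=\min\{\tau^{4/3},\ \tau^{4/5}n^{1/5}\},\qquad \Phi=\min\{\tau\log n+\tau^{4/3},\ \tau^{4/5}n^{1/5}\}.$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all large $n$ and all $n\le t\le n^2$,*
$$c\,\Phi\le\rho(n,t)\le C\,(\Phi+\log n\log\log n).$$
*Consequently,*
$$\rho(n,t)=\begin{cases}\Theta\big((t/n)\log n\big), & n\log\log n\le t\le n\log^3n,\\ \Theta\big((t/n)^{4/3}\big), & n\log^3 n\le t\le n^{11/8},\\ \Theta\big(t^{4/5}n^{-3/5}\big), & n^{11/8}\le t\le n^2.\end{cases}$$

The upper bound is an existence result. The next theorem uses more redundancy but is algorithmic.

**Theorem 2.** *For $n\le t\le n^2$, there are explicit codes correcting $t$ composition errors with redundancy $O\big(\sqrt t\,\log^{3/2}(2n^2/t)\big)$. Encoding and decoding are deterministic and take time $n^{O(1)}$, with an exponent independent of $t$.*

### A. Technical Background

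We use the inequalities of Hoeffding (also in maximal form), Kolmogorov and McDiarmid. The first lemma is a standard estimate for local times.

**Lemma 1.** *Let $S_0,\dots,S_l$, $l\ge1$, be the partial sums of independent $\pm1$ variables with means in $[0,1/10]$. For fixed $h_0,\dots,h_l$, let $Y=|\{u:S_u=h_u\}|$. For an absolute $c>0$, both $\mathbb E e^{cY^2/l}$ and $\mathbb E e^{cY/\sqrt l}$ are at most $2$.*

*Proof.* By Fourier inversion, a sum of $d$ steps takes any given value with probability $O((d+1)^{-1/2})$. Order $q$ hitting times and sum over their gaps, whose total is at most $l$. For $1\le q\le l$ this gives
$$\mathbb EY^q\le q!\,e^q\Big(\sum_{d\ge0}O\big((d+1)^{-1/2}\big)e^{-qd/l}\Big)^q\le\big(O(\sqrt{ql})\big)^q .$$
For $q>l$ the last bound follows from $Y\le l+1$. Now expand the exponentials. ∎

**Lemma 2.** *Let $T$ be a real matrix that has rank at least $R$ after the deletion of any $40t$ or fewer rows. Let $y$ be a fixed vector. Let $x$ consist of independent bits, each taking either value with probability at most $3/5$. Then $Tx+y$ has at most $4t$ nonzero coordinates with probability at most $(2/3)^R$.*

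*Proof.* We may take $R$ to be an integer. Choose $R$ rows successively, each uniformly among the rows outside the span of those already chosen. There are always more than $40t$ candidates. If $Tx+y$ has at most $4t$ nonzero coordinates, it therefore vanishes on all chosen rows with probability at least $(9/10)^R$.

On the other hand, any $R$ independent rows have a nonsingular $R\times R$ minor. Given the bits outside its columns, at most one value of the remaining bits makes these coordinates vanish. This has probability at most $(3/5)^R$. Comparing the two bounds proves the lemma. ∎

For a matrix $T$, write $\|T\|_4=(\operatorname{tr}(T^{\mathsf T}T)^2)^{1/4}$. This is a norm, and $\|T\|_4\le\|T'\|_4$ whenever $|T|\le T'$ entrywise. If $T$ is an integer matrix with $a>0$ nonzero entries, Cauchy–Schwarz applied to its squared singular values gives
$$\operatorname{rank}T\ge a^2/\|T\|_4^4. \tag{1}$$

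## III. Lower Bounds on the Redundancy

Split a string into pairs $(s_{2i-1},s_{2i})$, and call a pair *mixed* if its bits differ. The *skeleton* is the list of pair weights, together with the last bit if $n$ is odd. The strings with a given skeleton form a cube with one coordinate per mixed pair. Changing a coordinate moves a single point $p_{2i-1}$, and so alters at most $n$ compositions. All but an $e^{-\Omega(n)}$ fraction of strings have at least $n/5$ mixed pairs.

**Proposition 1.** *If $1\le\tau\le n^{3/8}$, then $\rho(n,t)=\Omega(\tau\log n)$.*

*Proof.* Two codestrings in one cube differ in more than $2\tau$ coordinates. By sphere packing, the density of the code is at most $e^{-\Omega(n)}+\binom{\lceil n/5\rceil}{\lfloor\tau\rfloor}^{-1}$. ∎

**Proposition 2.** *If $1\le\tau\le n$, then $\rho(n,t)=\Omega(\lambda)$.*

*Proof.* Proposition 1 and monotonicity in $t$ give $\rho\ge1$, so we may assume that $\lambda$ is large. Let $m$ be the largest even integer at most $c_0\lambda$, for a small constant $c_0$.

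*Choosing a window.* Divide the string into $M=\lceil n/m\rceil$ windows of length $m$, the last possibly shorter. Let $\omega_u$ be the largest deviation of $H$ in window $u$ from its value at the start of that window.

For a uniform string, the $\omega_u$ are independent and $\Pr[\omega_u\ge a]\le2e^{-a^2/2m}$. Thus $\mathbb Ee^{\omega_u^2/4m}\le3$. Except with probability $3^Me^{-2M-m}\le e^{-m}$, we get
$$\sum_u\omega_u^2\le4m(2M+m)\le Mh^2,\qquad\text{where } h^2=8m+4m^3/n. \tag{2}$$

Consider a skeleton that has at least $n/5$ mixed pairs and admits a string satisfying (2). Fix such a string. At most $M/16$ windows have $\omega_u>4h$, and they contain at most $n/16$ pairs. Hence some window has $\omega_u\le4h$ and $N\ge m/16$ mixed pairs. Choose one such window for this skeleton.

*Measuring changes in the window.* Let $Z$ be the set of compositions of substrings with an endpoint in the chosen window, over all strings with this skeleton. Fix a length and the side on which the other endpoint lies. That endpoint then ranges over at most two consecutive windows $u,u+1$, so the weight takes $O(h+\omega_u+\omega_{u+1})$ values. Each $u$ arises for $O(m)$ lengths, and $\sum\omega_u\le Mh$. Therefore $|Z|=O(nh)$.

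Fix all bits outside the window, and let $x\in\{0,1\}^N$ describe its mixed pairs. Then
$$f_{\mathbf s}=f_0+\sum_ix_iV_i+Q(x),$$
where $Q(x)$ counts the substrings with two moving endpoints, so $\|Q(x)\|_1\le m^2$. Each $V_i$ is supported on $Z$, with $\|V_i\|_\infty\le2$ and $\|V_i\|_1\le2n$. For a standard Gaussian vector $\xi$, Cauchy–Schwarz gives
$$\mathbb E\Big\|\sum_i\xi_iV_i\Big\|_1\le\sqrt{4nN|Z|}=O\big(n(m^{3/4}+m^{5/4}n^{-1/4})\big).$$
If $c_0$ is small, this is at most $t/2$, and also $m^2\le nm^{5/4}n^{-1/4}\le t$.

*Packing.* By Markov's inequality, the symmetric convex set $\mathcal K=\{y:\|\sum y_iV_i\|_1\le t\}$ has Gaussian measure at least $1/2$. By symmetry and Jensen's inequality, $x+\mathcal K$ has measure at least $\frac12e^{-\|x\|_2^2/2}\ge\frac12e^{-N/2}$.

If two such translates meet, the corresponding multisets are within distance $2t+2m^2\le4t$. So the translates belonging to codestrings are disjoint, and the code has density at most $2(\sqrt e/2)^N$ in this subcube. Its overall density is at most $e^{-m}+e^{-\Omega(n)}+2(\sqrt e/2)^{m/16}$. ∎

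Since $\Phi=\lambda$ for $\tau\ge n^{3/8}$, the two propositions prove the lower bound in Theorem 1.

## IV. Error-Correcting Reconstruction Codes: Optimal Redundancy

We define a distribution on strings, and show that a random string is usually confusable with only a few typical strings. A greedy choice then gives the code.

Put $\ell=\log(n/\tau)$. We may assume that $\ell$ exceeds any given constant, since otherwise $\Phi=\Omega(n)$ and a one-word code suffices. In this section and the appendices, $o(\cdot)$ refers to $\ell\to\infty$.

### A. The Code Construction

Set
$$r=\lceil C_0(\lambda+\tau\ell+\ell\log\ell)\rceil,\qquad b=\lceil n/r\rceil,$$
$$\gamma=\lceil20\log\ell\rceil,\qquad g=10\gamma,\qquad K=\lceil r/g\rceil,\qquad L=10gK.$$
The large constant $C_0$ is chosen last, and the constants implied by $O$ and $\Omega$ do not depend on it. For fixed $C_0$, the number $r$ is at most a constant multiple of $\Phi+\log n\log\log n$, so it suffices to obtain redundancy $O(r)$.

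Note that $r\ge\log n$, $L=\Theta(r)$, $n/b=\Theta(r)$ and $\log b=O(\ell)$. Also $r=o(n/\ell^a)$ for every fixed $a$.

**The marker.** Set $e_0=0$, and $e_h=0$ for $h>K$. Choose bits $e_1,\dots,e_K$ such that
$$|\{h:d\le h\le K,\ e_h-e_{h-d}=e\}|\le3K/4\quad\text{for all }1\le d\le K,\ e\in\mathbb Z. \tag{3}$$
Such bits exist. For uniform bits and fixed $d$, the variables $e_h\oplus e_{h-d}$ are independent and uniform, so (3) fails with probability at most $2Ke^{-K/8}<1$. The *marker* is the string of length $L$ with zeros exactly at the positions $gh+e_h$, $1\le h\le10K$.

**The bias.** Define the nonincreasing sequence
$$\mu_j=\frac{60}{\sqrt b}\ln\frac nj+\sqrt{\frac gj}\;\mathbf 1\{j\le b\}.$$
Since $n/L\le b$, we have $\sum_{j\le L}\mu_j=o(L)$. In particular this sum is at most $L/10$, and $\mu_j\le1/10$ for $j>L$.

Under the distribution $\nu$, a string begins with the marker, and its other bits are independent with $\mathbb E(2s_j-1)=\mu_j$. Let $M_j=\sum_{L<i\le j}(2s_i-1-\mu_i)$.

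A string beginning with the marker is *regular* if $|M_j-M_{ub}|\le2\sqrt b$ whenever $ub\le j\le(u+1)b$. This imposes at most $r$ independent conditions, one for each block of $b$ bits. Each has probability at least $3/4$ by Kolmogorov's inequality.

Let $\nu^*$ be $\nu$ conditioned on regularity. An event depending on $u$ blocks satisfies $\nu^*\le2^u\nu$, and every event satisfies $\nu^*\le2^r\nu$. For regular strings,
$$|M_{j'}-M_j|\le8(j'-j)/\sqrt b\qquad\text{if }j'-j\ge b. \tag{4}$$

**Lemma 3.** *In a regular string, suppose two substrings of length greater than $n/4$ have the same composition and all their endpoints are at least $L$. Then their left endpoints are less than $b$ apart.*

*Proof.* Let the length be $l$, and let the left endpoints satisfy $j'-j\ge b$. For $i\le j'<3n/4$ we have $\mu_i-\mu_{i+l}\ge60\ln(4/3)/\sqrt b$. By (4),
$$(H_{j'}-H_j)-(H_{j'+l}-H_{j+l})\ge(60\ln(4/3)-16)(j'-j)/\sqrt b>0.$$
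So the two weights differ. ∎

Call a position $x$ *clear* if $2L+b\le x\le n-L$ and:

- **(a)** for $1\le d\le10K+1$, each of $[x-\gamma d,x)$ and $(x,x+\gamma d]$ contains at least $d$ zeros;
- **(b)** $H_{x+u}-H_x\le H_u-0.3L$ for $L/2\le u\le n-x$.

Let $\Gamma(l,w)$ be the number of $i\in[L,n-l]$ with $W_{i+l}-W_i=w$. For a set $J$ of positions, let $A_J(z)$ be the number of $(j,j')\in J^2$ with $p_j-p_{j'}=z$. A regular string is *typical* if the following hold with a suitable absolute constant $C$.

- **(T1)** $\Gamma(l,w)\le Cn/\sqrt{\min\{l,b\}}$ for all $l\ge1$ and all $w$.
- **(T2)** For every $J\subseteq[L,n]$ of size $1\le m\le n\ell^{-3/4}$ and every power of two $\beta\in[1,2b]$,
$$\sum_{|l|\le\beta}\sum_wA_J(l,w)^2\le Cm^2\sqrt{\beta\log(n/m)}.$$
- **(T3)** At most $B=b+n/\ell^2$ positions are not clear.

**Lemma 4.** *The typical strings have $\nu^*$-measure at least $3/4$. Every set of $\nu^*$-measure at least $1/2$ contains at least $2^{n-O(r)}$ strings.*

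The proof is in Appendix A.

### B. Confusable Strings Share Most Prefix Weights

Let $m^*=n\ell^{-3/4}$ if $\tau\le\ell^4$, and $m^*=n\ell^{-5/4}$ otherwise.

**Lemma 5.** *If $\mathbf s$ and $\mathbf v$ are typical and confusable, then $W_j(\mathbf s)\ne W_j(\mathbf v)$ for at most $m^*$ indices $j$.*

*Proof.* Let $\zeta_1<\dots<\zeta_Z$ be the positions of the zeros of $\mathbf s$, with $\zeta_0=0$ and $\zeta_{Z+1}=n+1$. Define $\zeta'_y$ likewise for $\mathbf v$.

*Step 1: second differences.* For $a\ge1$, let $F(a,l)$ count the substrings with $a$ zeros and length $l$. Put $\partial(a,l)=F(a,l-1)-2F(a,l)+F(a,l+1)$. Summing over left endpoints in $[\zeta_h,\zeta_{h+1})$ and right endpoints in $[\zeta_{h+a},\zeta_{h+a+1})$ gives
$$\sum_l\partial(a,l)X^l=\sum_{h=0}^{Z-a}\big(X^{\zeta_{h+a}}-X^{\zeta_{h+a+1}}\big)\big(X^{-\zeta_{h+1}}-X^{-\zeta_h}\big).$$
Let $\mathcal D_a=\{\zeta_{h+a}-\zeta_h:0\le h\le Z+1-a\}$. The exponents of the negative terms form the set $\mathcal D_a$, and those of the positive terms lie in $\mathcal D_{a-1}\cup\mathcal D_{a+1}$. So $\partial(a,l)<0$ requires $l\in\mathcal D_a$. Conversely, it holds for every $l\in\mathcal D_a\setminus(\mathcal D_{a-1}\cup\mathcal D_{a+1})$ when $a\le Z$.

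*Step 2: a clear zero is visible $K$ times.* Let $\zeta_y$ be clear, $1\le h\le K$, and $\eta\in\{-1,0,1\}$. We claim that, whenever the indices lie in $[0,Z+1]$,
$$\zeta_{y+d+\eta}-\zeta_y<\zeta_{h+d}-\zeta_h\ \text{ if }d>0,\qquad \zeta_{y+d+\eta}-\zeta_y>\zeta_{h+d}-\zeta_h\ \text{ if }d<0. \tag{5}$$
If $h+d\le10K$, condition (a) gives
$$|\zeta_{y+d+\eta}-\zeta_y|\le\gamma(|d|+1)<g|d|-1\le|\zeta_{h+d}-\zeta_h|,$$
which proves the claim.

Otherwise put $u=\zeta_{h+d}-\zeta_h-1\ge L/2$. The claim is immediate if $\zeta_y+u>n$. If $\zeta_y+u\le n$, the prefix of length $u$ has at least $h+d-\zeta_h-1$ zeros. By (b), the interval $(\zeta_y,\zeta_y+u]$ has at least $0.15L\ge\zeta_h+1$ more. It thus has at least $d+1$ zeros, which proves (5).

By (5) and Step 1, the cells
$$z(y,h)=(y-h,\ \zeta_y-\zeta_h),\qquad \zeta_y\text{ clear},\ 1\le h\le K,$$
are distinct, and $\partial_{\mathbf s}$ is negative on all of them.

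*Step 3: comparing the strings.* Let $\mathcal Y$ be the set of $y$ such that $\zeta_y$ is clear in $\mathbf s$, $\zeta'_y$ is clear in $\mathbf v$, and $\zeta_y>\zeta'_y$. The arrays $\partial_{\mathbf s}$ and $\partial_{\mathbf v}$ differ in at most $12t$ cells. So for all but $12t$ of the $K|\mathcal Y|$ pairs $(y,h)$, there is a $d$ with
$$\zeta_y-\zeta_h=\zeta'_{y+d}-\zeta'_{h+d}.$$
Since $\zeta_y>\zeta'_y$, inequality (5) for $\mathbf v$ forces $d<0$. Thus $0\le h+d<K$.

The cell $z(y,h)$ is determined by $(y+d,h+d)$. Hence $\zeta'_{y+d}$ is clear for all but $KB$ further pairs. For each remaining pair,
$$\zeta'_{y+d}-gd-\zeta_y=e_{h+d}-e_h\in\{-1,0,1\}.$$
Fix $y$. By (a), the left-hand sides for two different $d\in[-K,-1]$ with $\zeta'_{y+d}$ clear differ by at least $g-\gamma>2$. So $y$ determines $d$, and then (3) allows at most $3K/4$ values of $h$. We obtain
$$K|\mathcal Y|\le12t+KB+\tfrac34K|\mathcal Y|,\qquad\text{that is,}\qquad|\mathcal Y|\le48t/K+4B.$$

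*Step 4: counting positions.* Suppose $x$ is clear in $\mathbf s$ and $W_x(\mathbf s)>W_x(\mathbf v)$. The first zero $\zeta_y$ after $x$ satisfies $\zeta'_y\le x<\zeta_y\le x+\gamma$. Either $y\in\mathcal Y$, or one of $\zeta_y,\zeta'_y$ is not clear. So there are at most $\gamma(|\mathcal Y|+2B)$ such $x$.

Adding the positions that are not clear, and exchanging the strings, bounds the number of disagreements by
$$O\big(g(t/K+B)\big)=O\big(g^2n\tau/r+gn/\ell^2\big).$$
We always have $r/\tau\ge\ell$, and $r/\tau\ge\ell^{4/3}$ when $\tau>\ell^4$. The bound is therefore $o(m^*)$. ∎

### C. A Fixed Pattern of Disagreements

The *pattern* of a pair $\mathbf s\ne\mathbf v$ is $D=(W_j(\mathbf v)-W_j(\mathbf s))_j$. Its increments lie in $\{-1,0,1\}$. So at most $3^m$ patterns have a given support of size $m$, and at most $(3en/m)^m$ patterns have support size $m$.

Fix a pattern $D$ with support $J\subseteq(L,n]$ of size $m\le m^*$. Let $E_D$ be the set of typical $\mathbf s$ for which $W(\mathbf s)+D$ is the prefix weight sequence of a typical string $\mathbf v$ confusable with $\mathbf s$. For $j\in J'\subseteq J$, define
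$$U_{J'}(j)=\sum_{j'\in J',\ |j-j'|<b}(1+|j-j'|)^{-1/2},\qquad\kappa(J)=\sum_{j\in J}U_J(j)^{-1/2}.$$
Note that $U_{J'}(j)=O\big(\sqrt{\min\{|J'|,b\}}\big)$.

**Linearization.** Let $J_0$ be either $J\cap[0,n/2]$ or $J\cap(n/2,n]$. We write the argument for the first choice. For the second, use $(L,n/4)$ in place of $(3n/4,n)$ and exchange left and right. Lemma 3, (T1) and (T2) apply equally in both directions.

Let $I$ be the set of odd $i\in(3n/4,n)$ with $s_i\ne s_{i+1}$ and $i-1,i,i+1\notin J$. At least $n/10$ odd indices satisfy the last condition, and each gives a mixed pair with probability at least $0.49$. Thus $N=|I|\ge n/40$, except with $\nu$-probability $e^{-\Omega(n)}$.

Condition on such a set $I$ and on all bits outside its pairs. The bits $x_i=s_i$, $i\in I$, are then independent, and each takes either value with probability at most $3/5$. If no value of $x$ gives a string in $E_D$, the conditional probability is zero. Otherwise fix one that does, and let $p_j$ and $p'_j$ be the points of the resulting typical strings $\mathbf s$ and $\mathbf v$.

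Changing $x_i$ moves only point $i$, and moves it identically in both strings. Only substrings with an endpoint in $J$ contribute to $f_{\mathbf s}-f_{\mathbf v}$. Consequently, on compositions of length greater than $n/4$,
$$f_{\mathbf s}-f_{\mathbf v}=Tx+y$$
for a fixed integer matrix $T$ and vector $y$.

The entry of $T$ in row $(l,w)$ and column $i$ vanishes unless $j=i-l\in J$. In that case we say that it *belongs to* $j$. It is the coefficient of $X^w$ in
$$(X-1)(X^a-X^{a'}),\qquad a=W_{i-1}(\mathbf s)-W_j(\mathbf s),\quad a'=a-D_j\ne a. \tag{6}$$
So each column has $1$-norm at most $4m$. The coefficients of $X^a$ and $X^{a+1}$ in (6) are both nonzero. Hence for $(i,j)\in I\times J_0$, the entry in row $p_i-p_j$ and column $i$ is nonzero. We call it a *principal entry*.

**Claim 1.** *Let $J'\subseteq J_0$ have size $m'$, and let $\sigma(z)$ count the principal entries in row $z$ that belong to $J'$. For $j\in J'$,*
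$$\sum_{i\in I}\sigma(p_i-p_j)=O\big(nU_{J'}(j)\big).$$
*Any $40t$ rows contain $O\big(n\sqrt{\tau m'}\min\{m',b\}^{1/4}\big)$ of these entries.*

*Proof.* The sum counts triples $(i,i',j')$ with $p_{i'}-p_i=p_{j'}-p_j$. Lemma 3 gives $|j-j'|<b$, and (T1) gives $O\big(n(1+|j-j'|)^{-1/2}\big)$ triples for each $j'$. Summing over $j$ yields $\sum_z\sigma(z)^2=O\big(nm'\sqrt{\min\{m',b\}}\big)$. The last assertion follows by Cauchy–Schwarz. ∎

**Claim 2.** *Let $J'\subseteq J_0$ have size $m'$ and diameter less than $\beta$. Let $T'$ be obtained from $T$ by keeping some of the entries that belong to $J'$ and setting all others to zero. Then*
$$\|T'\|_4^4=O\Big(nm'^2\log(2\min\{\beta,b\})\sqrt{\log(n/m')}\Big).$$

*Proof.* Let $P$ be the $0/1$ matrix with ones at $(p_i-p_j,i)$ for $(i,j)\in I\times J'$. Define $P'$ in the same way from the points $p'$. By (6), $|T'|$ is bounded entrywise by the sum of six matrices: $P$ and $P'$ with their row weights shifted by $-1$, $0$ and $1$. Both strings are typical, so it suffices to bound $\|P\|_4$.

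The $(i,i')$ entry of $P^{\mathsf T}P$ is $A_{J'}(p_i-p_{i'})$. By Lemma 3, it vanishes unless $|i-i'|<\min\{\beta,b\}$. So (T1) gives
$$\|P\|_4^4\le\sum_{|l|<\min\{\beta,b\}}\frac{O(n)}{\sqrt{1+|l|}}\sum_wA_{J'}(l,w)^2.$$
By (T2), each dyadic range of $|l|$ contributes $O\big(nm'^2\sqrt{\log(n/m')}\big)$. ∎

In the next two lemmas, $C_1$ and $C_2$ are large absolute constants.

**Lemma 6.** *If $C_1\tau\sqrt b\le m\le m^*$, then $\nu(E_D)\le e^{-\Omega(R)}$, where*
$$R=\frac n{\ell\sqrt{\log(n/m)}}\ \text{ if }\tau>\ell^4,\qquad R=\frac n{\sqrt\ell\,\log\ell}\ \text{ if }\tau\le\ell^4.$$

*Proof.* Choose $J_0$ with $|J_0|\ge m/2$. By Lemma 2, it suffices to show that $T$ has rank $\Omega(R)$ after any $40t$ rows are deleted.

Suppose first that $\tau>\ell^4$. By Claim 1 and the choice of $C_1$, at least half of the $N|J_0|$ principal entries survive. The columns lie in the last quarter, so the entries of $T$ belong to points of $J$ below $3n/4$. The proof of Claim 2 applies verbatim to all these entries, with $J'=J$ and with $P,P'$ restricted to pairs satisfying $i-j>n/4$; the entries of $P^{\mathsf T}P$ are then at most $A_J(p_i-p_{i'})$. So the remaining matrix has $\|\cdot\|_4^4=O\big(nm^2\ell\sqrt{\log(n/m)}\big)$, and (1) gives rank $\Omega(R)$.

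Now let $\tau\le\ell^4$, and put $q=\lceil\ell\rceil$. Both $b$ and $|J_0|$ exceed $n^{1/3}$, so the first $q^{70}$ points of $J$ lie in $J_0$. Split $J$ into *clusters* at every gap of length at least $q^{30}$. We use the following observation.

$(*)$ Let $j\in J_0$. Let $J'\subseteq J$ consist of at most $q^{14}$ points, each at least $q^{30}$ to the left of $j$. For all but $o(n)$ indices $i\in I$, row $p_i-p_j$ has no nonzero entry belonging to $J'$.

Indeed, by (6), such an entry belonging to $j'$ forces $W_i-W_{i-(j-j')}$ to take one of six values determined by $j$ and $j'$. By (T1), this happens for $O(n/q^{15})$ indices $i$.

*Case 1: each of the first $q^5$ clusters has fewer than $q^9$ points.* Let $j$ range over the first points of these clusters. By $(*)$, for at least $q^5N/2$ pairs $(i,j)$, the leftmost nonzero entry of row $p_i-p_j$ is in column $i$. These rows are distinct, and at most $q^5$ of them have the same leftmost column. Since $40t=o(q^5N)$, the surviving rows have at least $N/4$ different leftmost columns. The rank is therefore at least $N/4$.

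*Case 2: one of these clusters has at least $q^9$ points.* Let $\alpha$ be the first point of the first such cluster, and write $J(\beta)=J\cap[\alpha,\alpha+\beta)$. We have $|J(q^{39})|\ge q^9$ and $|J(\beta)|\le\beta$. Repeated doubling therefore finds $\beta\in[q^{39},q^{69}]$ with $|J(2\beta)|\le4|J(\beta)|$. Put $m'=|J(\beta)|\ge q^9$.

Delete also every row that has a nonzero entry belonging to a point before $\alpha$. By $(*)$ and Claim 1, the two deletions remove only $o(nm')$ of the $Nm'$ principal entries belonging to $J(\beta)$.

Partition $\mathbb Z$ into intervals of length $2\beta$. Assign column $i$ to the interval containing $i$, and row $(l,w)$ to the interval containing $l+\alpha$. Every remaining nonzero entry has $i\ge l+\alpha$, so the matrix is block triangular. Its rank is at least that of its block diagonal part $T'$, whose nonzero entries belong to $J(2\beta)$.

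Under a random shift of the partition, a principal entry belonging to $J(\beta)$ lies in a diagonal block with probability at least $1/2$. For some shift, then, $T'$ has $\Omega(nm')$ nonzero entries. Claim 2 gives $\|T'\|_4^4=O(nm'^2\sqrt\ell\log\ell)$, and (1) gives rank $\Omega(R)$. ∎

**Lemma 7.** *If $m\le m^*$ and $\kappa(J)\ge C_2\tau$, then $\nu(E_D)\le e^{-\Omega(n/\sqrt b)}$.*

*Proof.* Choose $J_0$ to carry at least half of the sum defining $\kappa(J)$. Let $\sigma$ be as in Claim 1, with $J'=J_0$.

Let $x'$ be an independent copy of $x$. Symmetrization, followed by the inequality $\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}/(\mathbb EY^4)^{1/2}$, gives
$$\mathbb E|(Tx+y)_z|\ge\tfrac12\mathbb E|(T(x-x'))_z|=\Omega\Big(\big(\textstyle\sum_iT_{z,i}^2\big)^{1/2}\Big)=\Omega\big(\sqrt{\sigma(z)}\big).$$
By Jensen's inequality and Claim 1,
$$\sum_z\sqrt{\sigma(z)}=\sum_{j\in J_0}\sum_{i\in I}\sigma(p_i-p_j)^{-1/2}=\Omega(n\kappa(J)).$$
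So the mean of $\|Tx+y\|_1$ is $\Omega(n\kappa(J))$, and it is at least $8t$ when $C_2$ is large.

Changing one bit changes $\|Tx+y\|_1$ by at most $4m$. By McDiarmid's inequality, it falls to half its mean with probability at most $\exp(-\Omega(n\kappa(J)^2/m^2))$. Finally, $\kappa(J)=\Omega(mb^{-1/4})$. ∎

### D. Selecting the Codestrings

**Lemma 8.** *At most $2^{O(r)}$ patterns have $\kappa(J)\le C_2\tau$.*

The proof is in Appendix B.

*Proof of the upper bound in Theorem 1.* We sum $\nu(E_D)$ over all patterns with $m\le m^*$ and $\kappa(J)>C_2\tau$.

For $m\ge C_1\tau\sqrt b$, the choice of $m^*$ gives $m\log(3en/m)=o(R)$ in both cases of Lemma 6. Also $R=\Omega(n/\ell^2)$. These patterns contribute at most $ne^{-\Omega(n/\ell^2)}$.

There are at most $e^{O(\tau\ell\sqrt b)}$ patterns with $m<C_1\tau\sqrt b$. By Lemma 7, each contributes at most $e^{-\Omega(r\sqrt b)}$. Since $r\ge C_0\tau\ell$, their total is $e^{-\Omega(r\sqrt b)}$ once $C_0$ is large.

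Both totals are $o(2^{-r})$, so the union of these sets $E_D$ has $\nu^*$-measure $o(1)$. Remove this union from the typical strings. By Lemma 4, at least $2^{n-O(r)}$ strings remain.

By Lemma 5, every confusable pair among them has $\kappa(J)\le C_2\tau$. By Lemma 8, each remaining string is confusable with at most $2^{O(r)}$ others. A greedy choice yields a code of size at least $2^{n-O(r)}$. ∎

## V. Error-Correcting Reconstruction Codes: Efficient Decoding

We use two published results.

1. A binary string of length $N$ has a sketch of $O(d\log^2(N/d))$ bits from which it can be recovered, given any string within edit distance $d\le N/4$. Both algorithms are deterministic and run in polynomial time [11], [12].
2. There are explicit binary codes of constant rate that correct a constant fraction of bit errors, with polynomial-time encoding and decoding [13].

As in [3] and [7], the codestring carries a protected summary of its own content. Here a long initial run makes every run length appear many times in the readout, so a short summary suffices.

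### A. The Encoder

Let $\Lambda=\log(2n^2/t)$, $L=\lceil\sqrt t\,\Lambda^{3/2}\rceil$ and $e=\lceil4t/L\rceil$. Then $n/L\le L$ and $e=O(L)$. We may assume that $n/L$ exceeds a large constant, since otherwise a one-word code suffices. The *imbalance* of a string is its number of $1$s minus its number of $0$s.

**Input:** a message of length $n-CL$, where $C$ is a large integer constant.

1. Cut the message into blocks of length $\lceil n/L\rceil$, the last possibly shorter, and prefix each with a flag bit $0$. Complement a flagged block if its imbalance has the same sign as that of the output so far. This is classical polarity switching [14]. The result $\mathbf w$ has at most $L$ extra bits, and all its substrings have imbalance $O(n/L)$ in absolute value.
2. Write $0\mathbf w=01^{u_1-1}01^{u_2-1}\cdots$. Pad the list $(u_1,u_2,\dots)$ with zeros to $n$ entries, and write each entry with the same number $\Theta(\Lambda)$ of bits. Compute a sketch that corrects $e$ wrong entries. Its length is $O(e\Lambda^3)=O(L)$.
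3. Encode the sketch with a binary code of fixed length $O(L)$ that corrects $e$ errors. Replace each bit $\pi$ of the result by $01^\pi$, obtaining $\mathbf y$.
4. Output $1^P\,\mathbf y\,0\,\mathbf w$, with $P$ chosen to make the length $n$.

Every substring of the *tail* $\mathbf y0\mathbf w$ has imbalance at most $h$ in absolute value, for a fixed integer $h=O(L)$. We take $h\ge L$, independent of $C$. We then choose $C$ so large that $P\ge3h$ for every message.

### B. The Decoder

Let $\zeta_1<\dots<\zeta_Z$ be the positions of the zeros of the codestring, and put $\zeta_{Z+1}=n+1$.

**Lemma 9.** *Let $a\ge1$ and $2a+h<l\le2a+2h$. The number of substrings with $a$ zeros and length $l$ is $\zeta_{a+1}-\zeta_a$ if $a\le Z$, and $0$ otherwise.*

*Proof.* Let $a\le Z$. A substring of the tail with $a$ zeros has length in $[2a-h,2a+h]$. So the substrings being counted start in the initial run, and their right endpoints $j$ lie in $[\zeta_a,\zeta_{a+1})$. Conversely, each such $j$ satisfies $|j-P-2a|\le h$, and hence $0\le j-l<P$. It is therefore the right endpoint of exactly one counted substring. ∎

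*Proof of Theorem 2.* For each $a\le n$, take the most frequent value among the $h$ received multiplicities described in Lemma 9. The errors alter at most $2t$ multiplicities, and a wrong estimate requires at least $h/2$ of them. So at most $4t/h\le e$ estimates are wrong.

The string $\mathbf y$ has a known number of zeros. The corresponding estimates give the encoded sketch with at most $e$ wrong bits, from which we recover the sketch. The other estimates, padded with zeros and with out-of-range values replaced by zero, give the list of Step 2 with at most $e$ wrong entries. The sketch corrects them. This determines $\mathbf w$, and the flag bits then determine the message. The redundancy is $CL$, and every step takes time polynomial in $n$. ∎

## VI. Open Problems

- For $n\le t\le n\log\log n$, our bounds differ by a factor $O(\log\log n)$. The extra term is the cost of the bias $\sqrt{g/j}$. Can it be removed?
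- Can the redundancy of Theorem 1 be attained with polynomial-time encoding and decoding? Theorem 2 falls short of it.
- What are the leading constants in Theorem 1, and what is the largest fraction of errors correctable at positive rate?

## Appendices

### A. Proof of Lemma 4

**Size.** We have $\sum_j\mu_j^2=O(n/b+g\log b)=O(r)$. Hence
$$\sum_{\mathbf s}\nu^*(\mathbf s)^2\le4^r\prod_{j>L}\frac{1+\mu_j^2}2\le2^{-n+O(r)}.$$
Cauchy–Schwarz gives the second assertion. For the first, we show that each of (T1)–(T3) fails with $\nu^*$-probability at most $1/12$.

**(T1).** Fix $l,w$ and put $l'=\min\{l,b\}$. Split the right endpoints $i+l$ into stretches of $l'$ consecutive values. Given the bits up to the start of a stretch, all its targets $W_i+w$ are known. Applying Lemma 1 to the stretches in order gives
$$\mathbb E_\nu e^{c\Gamma(l,w)/\sqrt{l'}}\le2^{\lceil n/l'\rceil}.$$
So the bound for $(l,w)$ fails with $\nu$-probability at most $e^{-(cC-2)n/b}$. For large $C$, this absorbs the factor $2^r$ and the union over $(l,w)$, because $r\ge\log n$.

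**(T2).** For $L\le j\le j'\le n$, let $Q_\beta(j,j')$ count the $d$ with
$$0\le d\le\min\{\beta,\,j'-j,\,n-j'\}\quad\text{and}\quad p_{j+d}-p_j=p_{j'+d}-p_{j'}.$$
This count depends on two disjoint windows, which meet at most six blocks. Conditioning on the first window and applying Lemma 1 gives $\mathbb E_{\nu^*}e^{cQ_\beta^2/\beta}=O(1)$. By Markov's inequality, with probability at least $11/12$,
$$\sum_\beta\sum_{j\le j'}e^{cQ_\beta(j,j')^2/\beta}=O(n^2\ell).$$
On this event, consider any $J$ of size $m\le n\ell^{-3/4}$. By Jensen's inequality, the average of $Q_\beta$ over the pairs $j\le j'$ in $J$ is
$$O\big(\sqrt{\beta\log(n^2\ell/m^2)}\big)=O\big(\sqrt{\beta\log(n/m)}\big).$$

The left side of (T2) counts quadruples in $J$ with $p_{j_1}-p_{j_2}=p_{j_3}-p_{j_4}$ and $|j_1-j_2|\le\beta$. In increasing order, their indices are $j,\,j+d,\,j',\,j'+d$ with $d\le\min\{\beta,j'-j\}$, and this $d$ is counted by $Q_\beta(j,j')$. At most $24$ quadruples give the same triple $(j,j',d)$. This proves (T2).

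**(T3).** Fix $x\in[2L+b,n-L]$. Each bit after the marker is zero with $\nu$-probability at least $0.45$. By Hoeffding's inequality, (a) fails with $\nu^*$-probability at most
$$\sum_{d\ge1}2\cdot2^{\gamma d/b+2}e^{-0.24\gamma d}=O(\ell^{-3}).$$

The inequality in (b) is symmetric in $u$ and $x$. Put $u'=\min\{u,x\}\ge L/2$ and $x'=\max\{u,x\}\ge2L+b$. On the marker $H_j\ge0.8j$, so
$$H_{u'}\ge0.3L+\sum_{j\le u'}\mu_j+M_{u'}.$$
It therefore suffices that
$$|M_{u'}|+|M_{x'+u'}-M_{x'}|\le\sum_{j\le u'}(\mu_j-\mu_{x'+j}).$$
If $u'\ge b$, the right side is at least $60(\ln2)u'/\sqrt b$, and the inequality follows from (4).

If $u'<b$, then $x'=x$ and the right side is at least $\sqrt{gu'}$. These inequalities involve at most three blocks. The maximal Hoeffding inequality, applied to each dyadic range of $u'$, bounds their total failure probability by $O(\ell e^{-g/16})=O(\ell^{-3})$.

Since $3L=o(n/\ell^2)$, Markov's inequality shows that (T3) fails with probability $o(1)$. ∎

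### B. Proof of Lemma 8

Let $\beta=\min\{b,\tau^{4/3}\}$. First, $\tau\beta^{1/4}=O(r)$. Indeed, either $r\ge\tau^{4/3}\ge\tau\beta^{1/4}$, or $r\ge\tau^{4/5}n^{1/5}$, in which case $\tau b^{1/4}\le\tau(2n/r)^{1/4}\le2r$.

Suppose $\kappa(J)\le C_2\tau$ and $|J|=m$. The bound on $U_J$ gives $m=O(\tau\min\{m,b\}^{1/4})$. It follows that
$$m=O(\tau\beta^{1/4})=O(r),\qquad\min\{m,b\}=O(\beta).$$
Each support carries at most $3^m$ patterns, so it remains to describe $J$ with $O(r)$ bits.

Split $J$ into groups at every gap of length at least $G=\min\{b,m^2\}=O(\beta^2)$. The points in other groups contribute at most $1$ to $U_J(j)$. So a group of size $a$ contributes $\Omega(a^{3/4})$ to $\kappa(J)$, and there are $O(\tau)$ groups. Their first points can be specified with $O(\tau\ell)=O(r)$ bits.

For a power of two $d\le G$, let $J_d$ be the set of points of $J$ at distance at least $d$ from their predecessor. Put $q_d=|J_d|$. The points of $J_d$ are at least $d$ apart, so exchanging the order of summation gives
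$$\sum_{j\in J_d}U_J(j)\le m\Big(2+2\sum_{a=1}^{\min\{m,b\}}(ad)^{-1/2}\Big)=O\big(m(1+\sqrt{\beta/d})\big).$$
Jensen's inequality gives $q_d^3\le\kappa(J)^2\sum_{j\in J_d}U_J(j)$. Therefore
$$q_d=O\big(\tau\beta^{1/4}(\beta^{-1/6}+d^{-1/6})\big).$$
Summing over the $O(\log2\beta)$ values of $d$, we get $\sum_dq_d=O(\tau\beta^{1/4})=O(r)$.

The total length of the binary expansions of the gaps inside groups is at most $\sum_dq_d$. These gaps, written in a self-delimiting code, and one bit per point to mark the ends of groups, take $O(r)$ bits. Together with the first points of the groups, they determine $J$. ∎
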